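# The covert secret-key capacity against an active warden

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tahmasbi and Bloch showed that a secret key can be generated covertly over a channel whose state is chosen by the warden. Their theorem needs binary inputs and states, a pre-shared key, a non-adaptive warden, and a hypothesis on the idle channel. Their converse does not match it. We determine the capacity exactly, for a larger class of channels, and attain it with no pre-shared key by a protocol that also withstands adaptive wardens. We then give an achievable throughput without the hypothesis on the idle channel, and show that the capacity formula can fail when that hypothesis is dropped.

## 1. Model

We follow [1]. Alphabets are finite and logarithms are natural. When Alice sends $x\in\mathcal X$ and the warden chooses $s\in\mathcal S$, Bob and the warden receive $(Y,Z)\sim W_x^s$, with marginals $P_x^s$ and $Q_x^s$. The idle input is $0$, and $\mathcal X_*=\mathcal X\setminus\{0\}$. We assume $Q_x^s\ll Q_0^s$. A law $\beta$ on $\mathcal S$ as a superscript, or a law $p$ on $\mathcal X$ as a subscript, denotes averaging. Write $P^\beta=(P_x^\beta)_x$.

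Alice and Bob have private randomness $R_A,R_B$ and a shared secret seed $R_C$, all independent. The seed takes $e^r$ values. At time $i$, Alice computes $X_i$ from $(R_A,R_C,F^{i-1})$. Bob then publishes a message $F_i$, computed from $(R_B,R_C,Y^i)$, on an authenticated link of unlimited capacity. After $n$ steps they output strings $K^A,K^B\in\{0,1\}^m$ and lengths $\ell^A,\ell^B$. The keys are the prefixes of those lengths, and the *net key length* is
$$N=\ell^B\ln2-r.$$

An *oblivious* warden fixes $s^n$ in advance. An *adaptive* warden chooses $S_i$ as a function of $(Z^{i-1},F^{i-1})$. Let Err be the probability that the keys or their lengths differ, and put
$$\mathrm{Sec}=D(P_{K^BF^nZ^n}\,\|\,\mathrm{unif}\times P_{F^nZ^n}),\qquad \mathrm{Cov}=D(P_{F^nZ^n}\,\|\,P^{\rm idle}).$$
Here $P^{\rm idle}(f^n,z^n)=\mathrm{unif}(f^n)\prod_iQ_0^{s_i}(z_i)$, where $s_i$ is the warden's choice. Call $\tau_n$ *admissible* if $\tau_n\ge\mathrm{Cov}$, $\tau_n\to0$ and $n\tau_n\to\infty$.

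**Definition.** A sequence of protocols *achieves $R>0$ at $\beta$* if, for all oblivious wardens whose state types tend to $\beta$, we have $\mathrm{Err},\mathrm{Sec}\to0$ and $\Pr[N\ge R\sqrt{n\tau_n}]\to1$ for some admissible $\tau_n$.

This is the guarantee in the main theorem of [1], except that [1] charges the seed by its entropy and does not require $n\tau_n\to\infty$. Some such normalization is needed, since otherwise a silent protocol that outputs a slightly biased seed has infinite throughput. Our protocols are valid under both conventions, and our converse covers the protocol of [1] (see the end of Section 3).

For $u\in\mathbb R_+^{\mathcal X_*}$ define
$$\chi_\beta(u)=\sum_s\beta_s\chi_s(u),\qquad \chi_s(u)=\sum_z\frac{\big(\sum_{x\ne0}u_x(Q_x^s(z)-Q_0^s(z))\big)^2}{Q_0^s(z)}.$$
Call $\beta$ *regular* if $\chi_\beta(u)>0$ for all such $u\ne0$. This is the usual condition for the square-root law. For regular $\beta$, put $d_x(\beta)=D(P_x^\beta\|P_0^\beta)$ and
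$$C(\beta)=\sup_{u\ge0,\ u\ne0}\frac{\sqrt2\;u\cdot d(\beta)}{\sqrt{\chi_\beta(u)}}.\tag{1}$$
For a single state, this is the covert communication capacity of [4, 5].

We use two hypotheses.

* **(H)** $W_0^s=P_0\times Q_0^s$ for all $s$, where $P_0$ is positive and does not depend on $s$.
* **(I)** The map $\beta\mapsto P^\beta$ is injective.

## 2. Previous and new results

### What was known

The main theorem of Tahmasbi and Bloch [1, Theorem 2] assumes $|\mathcal X|=|\mathcal S|=2$, (H) and (I). It achieves $C(\beta)$ against oblivious wardens, using a seed that is unbounded but short compared with the key. Their formula also subtracts terms $I^s$. These vanish under (H), because
$$D(W_1^s\|P_0\times Q_0^s)=D(W_1^s\|P_1^s\times Q_1^s)+D(P_1^s\|P_0)+D(Q_1^s\|Q_0^s).$$

Their converse [1, Theorem 3] reveals the states to Alice and Bob. Its proof gives
$$R\le\Big(2\sum_s\beta_s\,D(P_1^s\|P_0)^2/\chi_s(1)\Big)^{1/2}.$$
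(The printed statement interchanges the two denominators.) This exceeds $C(\beta)$ whenever both states have positive weight. For their numerical example with equal weights, the two bounds are $3.22$ and $4.58$ in our units. They leave a matching converse open, and attribute the assumption $P_0^0=P_0^1$ to technicalities of their proof.

Without (H), the throughput $\sqrt{2/\chi(1)}\,(D(P_1\|P_0)-D(Q_1\|Q_0))$ is known for a passive warden [2]. It is positive only if Bob has the better channel. Later work treats multiple-access channels with a passive warden [3]. I know of no improvement of [1] for arbitrarily varying states.

### What is new

Let $J$ be any channel from $\mathcal S\times\mathcal Z$ to a finite set, and put
$$V_x(y,j)=\sum_{s,z}\beta_sW_x^s(y,z)J(j|s,z),\qquad d^J_x=\sum_{y,j}V_x(y,j)\ln\frac{V_x(y|j)}{V_0(y|j)}.$$
Define $C_J(\beta)$ by (1) with $d^J$ in place of $d(\beta)$. A constant $J$ gives $C_J=C$.

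**Theorem 1 (converse).** For every channel, if a sequence of protocols achieves $R$ at a regular $\beta$, then $R\le C_J(\beta)$ for every $J$. In particular, $R\le C(\beta)$.

Say that a sequence of protocols *attains* a function $\Psi$ if the following hold.

1. Uniformly over adaptive wardens, Err and Sec are $n^{-\omega(1)}$ and $\mathrm{Cov}\to0$.
2. At every regular $\beta$, it achieves every $R\in(0,\Psi(\beta))$.
3. For adaptive wardens whose expected state types tend to a regular $\beta$, and every $R\in(0,\Psi(\beta))$, eventually $\mathbb EN\ge R\sqrt{n\tau_n}$ for some admissible $\tau_n$.

**Theorem 2 (capacity without a seed).** Assume (H), and either $|\mathcal X|=2$ or (I). Then $C$ is attained by protocols with $r=0$ and $O(n)$ public bits.

Thus **$C(\beta)$ is the exact capacity**, in particular for every channel covered by [1].

Next we drop (H). For a law $p$ on $\mathcal X$ and a channel $\Gamma$ from $\mathcal Y$ to a finite set, let $(S,X)\sim\beta\times p$, $(Y,Z)\sim W_X^S$ and $\tilde Y\sim\Gamma(\cdot|Y)$. Put
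$$g_{p,\Gamma}(\beta)=I(\tilde Y;X)-I(\tilde Y;Z,S)-\sum_s\beta_sD(Q_p^s\|Q_0^s),$$
$$C^-(\beta)=\sup_{p\ne\delta_0,\ \Gamma}\frac{\sqrt2\,\max\{g_{p,\Gamma}(\beta),0\}}{\sqrt{\chi_\beta(p)}},$$
where $p$ is restricted to $\mathcal X_*$ inside $\chi_\beta$.

**Theorem 3 (no hypothesis on the idle channel).** Assume only (I). Then $C^-$ is attained. The seed is asymptotically negligible compared with the key wherever $C^->0$.

**Corollary 4.** Let $|\mathcal X|=2$, let $\beta$ be regular, and let $P_0^\beta$ be positive. Put $\mu_x=\sum_s\beta_s\chi^2(W_x^s\|P_0^\beta\times Q_0^s)$. Then
$$C^-(\beta)\ge C(\beta)-4\sqrt{2\mu_0\mu_1/\chi_\beta(1)}.$$

Under (H) we have $\mu_0=0$, which recovers the throughput of [1]. A small violation of (H) costs little, even when the warden has the better channel. A large violation can cost everything.

**Proposition 5.** There is a binary channel satisfying every hypothesis of [1, Theorem 2] except $P_0^0=P_0^1$, with the following property. No positive throughput is achievable when $\beta(1)\in[1/5,4/5]$, although $C(\beta)>0$ whenever $\beta(1)\ne1/2$.

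I do not claim that the bounds match in general outside (H), or that the protocols are computationally efficient.

## 3. Proof of Theorem 1

We average over i.i.d. states, as is standard for arbitrarily varying channels, and then select one state sequence. Step 1 is a variable-length form of the testing bound of Hayashi, Tyagi and Watanabe [6, 7]. The use of $J$ follows Maurer and Wolf [8].

Write $d=d^J$, which we may assume finite, and fix a small $\eta>0$. Let $\mathcal T_n$ consist of the sequences over the support of $\beta$ whose type is within $n^{-1/3}$ of $\beta$. Taking the worst member of each $\mathcal T_n$ shows that Err and Sec vanish uniformly on $\mathcal T_n$.

Let $\mathbb P$ be the law of the run with i.i.d. states $S_i\sim\beta$ and with $J_i\sim J(\cdot|S_i,Z_i)$. Put $\Omega=(F^n,J^n)$. Since $\mathbb P(S^n\in\mathcal T_n)\to1$, the keys agree with probability $1-o(1)$. By Pinsker's inequality, $(K^B,\Omega)$ is within $o(1)$ in total variation of a pair in which $K^B$ is uniform and independent of $\Omega$.

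**Step 1: a likelihood ratio bounds the key length.** Let $\mathbb P'$ be the law of the same protocol over the channel $x\mapsto V_x(j)V_0(y|j)$. On the variables $(R_A,R_B,R_C,Y^n,J^n)$,
$$\frac{d\mathbb P}{d\mathbb P'}=e^\Lambda,\qquad \Lambda=\sum_i\ln\frac{V_{X_i}(Y_i|J_i)}{V_0(Y_i|J_i)}.$$
Fix $(\Omega,R_C)$. Under $\mathbb P'$, the factors $V_{X_i}(J_i)$ then depend only on $R_A$. The factors $V_0(Y_i|J_i)$, and the constraints that Bob sends $F_i$, depend only on $(R_B,Y^n)$. Hence $K^A$ and $K^B$ are conditionally independent under $\mathbb P'$.

Put $N_l=l\ln2-r$. Call an $l$-bit string *heavy* for $\omega$ if, for some seed value $c$, it is the prefix of $K^B$ with $\mathbb P'(\cdot\,|\,\omega,c)$-probability greater than $e^{-(1-\eta)N_l}$. The number of heavy strings is at most
$$e^re^{(1-\eta)N_l}=2^le^{-\eta N_l}.$$
Therefore, for any threshold $t_0$, the $\mathbb P$-probability that $K^B$ has a heavy prefix with $N_l\ge t_0$ is at most $o(1)+\sum_{N_l\ge t_0}e^{-\eta N_l}$.

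Let $E_l$ be the event that the two $l$-bit prefixes agree and are not heavy. Conditional independence gives $\mathbb P'(E_l)\le e^{-(1-\eta)N_l}$. Hence
$$\mathbb P\big(E_l,\ \Lambda\le(1-2\eta)N_l\big)\le e^{-\eta N_l}.$$
So the event $\mathcal B=\{N\ge t_0,\ \Lambda\le(1-2\eta)N\}$ has probability at most $o(1)+2e^{-\eta t_0}/(1-2^{-\eta})$. Choose a constant $t_0$ such that $\mathbb P(\mathcal B)\le\eta$ for large $n$.

**Step 2: selecting a state sequence.** For $x\ne0$, let $M_x$ count the times with $X_i=x$, and let $M_{x,s}$ count those at which also $S_i=s$. The state $S_i$ is independent of $X_i$ and of the past. So the triples $(S_i,Y_i,J_i)$ at successive uses of $x$ form an initial segment of an i.i.d. sequence.

For bounded, centred i.i.d. variables $\xi_i$, Hoeffding's inequality gives
$$\mathbb E\sup_{t\ge0}\big(|\xi_1+\dots+\xi_t|-\eta t\big)<\infty.$$
Idle inputs contribute nothing to $\Lambda$. Hence there is a random variable $\Xi\ge0$, with $\mathbb E\Xi\le c_\eta$ independently of $n$, such that
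$$\Lambda\le\sum_{x\ne0}(d_x+\eta)M_x+\Xi,\qquad |M_{x,s}-\beta_sM_x|\le\eta M_x+\Xi.\tag{2}$$

By Markov's inequality, for large $n$ some $s^n\in\mathcal T_n$ satisfies $\mathbb P(\mathcal B|s^n)\le3\eta$ and $\mathbb E[\Xi|s^n]\le3c_\eta$. Conditioning on $s^n$ gives exactly the run against that oblivious warden. Let $\tau_n$ be the admissible sequence promised for these wardens. Put $v_x=\mathbb E[M_x|s^n]$ and $v^s_x=\mathbb E[M_{x,s}|s^n]$.

With conditional probability at least $1-4\eta$, we have $N\ge R\sqrt{n\tau_n}\ge t_0$ and $\mathcal B$ does not occur. The upper bound on $\Lambda$ in (2) is nonnegative, so taking its expectation gives
$$(1-4\eta)(1-2\eta)R\sqrt{n\tau_n}\le v\cdot d+\eta\|v\|_1+3c_\eta.\tag{3}$$
In particular $\|v\|_1\to\infty$. For $\beta_s>0$, (2) also gives
$$\|v^s/\beta_s-v\|_1\le(O(\eta)+o(1))\|v\|_1.\tag{4}$$

**Step 3: covertness.** Let $n_s\sim\beta_sn$ count the occurrences of $s$ in $s^n$. The average law of $Z_i$ over these positions is
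$$\bar Q^s=Q_0^s+\sum_{x\neq 0}\frac{v_x^s}{n_s}(Q_x^s-Q_0^s).$$
Data processing, superadditivity of divergence from a product law, and convexity give
$$\tau_n\ge\sum_iD(P_{Z_i}\|Q_0^{s_i})\ge\sum_sn_sD(\bar Q^s\|Q_0^s).$$
Thus $\bar Q^s\to Q_0^s$, and $D(\bar Q^s\|Q_0^s)=(\frac12+o(1))\chi_s(v^s/n_s)$. Regularity gives $\chi_\beta(v)\ge c\|v\|_1^2$ for some $c>0$. Using (4),
$$2n\tau_n\ge(1-o(1))\sum_{s:\beta_s>0}\beta_s\chi_s(v^s/\beta_s)\ge(1-O(\eta)-o(1))\chi_\beta(v).$$
Combining this with (3),
$$R\le\frac{\sqrt2\,v\cdot d}{\sqrt{\chi_\beta(v)}}+O(\eta)+o(1).$$
Let $n\to\infty$ and then $\eta\to0$. ∎

The proof also covers any seed of entropy $o(\sqrt{n\tau_n})$, such as that of [1]. By Markov's inequality, the seed lies with probability at least $1-\eta$ in a set of size at most $e^{H(R_C)/\eta}$. Take $r=H(R_C)/\eta$ and restrict $c$ to that set. This adds only $\eta$ to $\mathbb P(\mathcal B)$.

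## 4. Tools for achievability

Fix any $k=k_n$ with $n^\gamma\le k=o(\sqrt n)$, where $\gamma>0$. The key length will have order $k$. Put
$$\alpha=k/n,\quad T=\lceil\ln^2n\rceil,\quad \nu=\lfloor n/T\rfloor,\quad \kappa=\alpha\nu,\quad \Delta=\lceil\kappa^{2/3}\rceil,\quad \zeta=1/\ln n.$$
We use $T$ blocks of length $\nu$, and Alice is idle at the remaining times. Bob publishes only at the end of each block. Final keys are padded to $m=n$ bits with fresh uniform bits. From now on, $\beta_t$ denotes the state type of block $t$, and $\bar\beta$ the mean of these types.

*Negligible* means $n^{-\omega(1)}$, and *overwhelming probability* means negligible failure probability. We write $\approx$ for equality up to $O(n^{-c})$ for some $c>0$; such errors are $o(\zeta)$. All estimates are uniform over adaptive wardens.

### Four standard facts

**(F1) Counting.** Suppose adapted events have conditional probabilities whose sum is always at most $M\ge1$. By Freedman's inequality [12], the number that occur differs from that sum by at most $M^{2/3}$, except with probability $2e^{-M^{1/3}/3}$.

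**(F2) Sparse sampling.** Consider an i.i.d. sequence of length $\nu$ with at most $M$ non-blank symbols in expectation, where $M\ge n^c$. It can be generated from $O(M\ln n)$ uniform bits, up to negligible total variation, so that it never has more than $2M$ non-blank symbols. Indeed, the $n^{O(M)}$ such sequences carry overwhelming probability, and we round their probabilities.

A *pilot pattern* contains each position of a block independently with probability $\sqrt\kappa/\nu$. By (F2), $\Delta$ bits suffice to generate $T|\mathcal X|$ independent pilot patterns, of total size $o(\Delta)$.

**(F3) Types.** Fix a positive law $\rho$ and a bounded number of disjoint groups of positions. The *score* of a sequence $y$ is
$$\sigma(y)=\sum_{\text{groups}}(\text{size of the group})\cdot D(\text{empirical law of $y$ on the group}\,\|\,\rho).$$
The method of types [14] gives $\rho^{\otimes\nu}\{\sigma\ge t\}\le n^{O(1)}e^{-t}$.

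**(F4) Continuity.** Two laws at negligible total variation on a set of size $e^{O(n)}$ have negligibly different entropies [14]. Consequently, a negligible change in the law of $(K^B,F^n,Z^n)$ changes Sec negligibly, provided there are $O(n)$ public bits. The same holds for Cov, because $P^{\rm idle}\ge e^{-O(n)}$ on every possible value of $(F^n,Z^n)$.

### Key agreement with a hidden length

**Lemma 6.** Bob holds $V\in\{0,1\}^b$ and a report $L$ in a finite set $\mathcal L$. For each $l\in\mathcal L$, Alice holds a list $\mathcal V_l\subseteq\{0,1\}^b$ of size at most $2^{b-\lambda(l)}$. Let $B=1\{V\in\mathcal V_L\}$, and let $E$ be side information. These objects may be arbitrarily dependent.

Suppose the integers $\lambda(l),e(l)$ satisfy $0\le e(l)\le\lambda(l)-2\Delta$ and $\lambda(l)\le b$. Suppose also that, for some law $q$, with probability at least $1-\delta$,
$$P_{VE}(V,E)\le2^{e(L)-b}q(E).\tag{5}$$
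Then Bob can form a message $F$ of fixed length $O(b+\ln|\mathcal L|)$, and an output $K$ of length $\lambda(L)-e(L)-2\Delta$, with these properties.

1. Except with probability $|\mathcal L|2^{-\Delta}$, Alice recovers $(L,K)$ from $F$ if $B=1$, and declares failure if $B=0$.
2. $(E,L,B,F,K)$ is within $\delta+|\mathcal L|2^{-\Delta/2}$ in total variation of the same tuple with $F$ and $K$ replaced by fresh uniform strings.

*Proof.* Draw $h:\{0,1\}^b\times\mathcal L\to\{0,1\}^b$ from a pairwise independent family indexed by uniform bits, such as truncated affine maps of a binary field. The message consists of $h$ and the first $b-\lambda(L)+\Delta$ bits of $h(V,L)$, padded to $b$ bits with fresh uniform bits. The output is the next $\lambda(L)-e(L)-2\Delta$ bits of $h(V,L)$.

Alice looks for $(v,l)$ with $v\in\mathcal V_l$ such that $h(v,l)$ matches the published string in its first $b-\lambda(l)+\Delta$ bits. For $(v,l)\ne(V,L)$, the value $h(v,l)$ is uniform and independent of that string. A union bound proves the first claim.

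For the second, fix values of $L$ and $B$, say $L=l$. Let $p(v,\varepsilon)$ be the probability that these values occur, that $(V,E)=(v,\varepsilon)$, and that (5) holds. We use the leftover hash lemma [13] in this form: hashing a nonnegative measure $p$ to $t$ bits leaves it at average distance at most $\frac12(2^t\sum_vp(v)^2)^{1/2}$ from the uniform measure of the same mass.

Here $t=b-e(l)-\Delta$. By (5), the distance for each $\varepsilon$ is at most
$$\tfrac12\,2^{-\Delta/2}\Big(q(\varepsilon)\sum_vp(v,\varepsilon)\Big)^{1/2}.$$
Sum over $\varepsilon$ by Cauchy–Schwarz, and then over the $2|\mathcal L|$ values of $(L,B)$. The event that (5) fails adds at most $\delta$. ∎

### Learning the input law

The best input law depends on $\bar\beta$, which is unknown in advance. Following Lomnitz and Feder [9], we learn it online. We use the follow-the-leader rule [10].

Let $\mathcal U$ be a compact box in a nonnegative orthant. Let $g(\beta)$ be a continuous vector function with convex coordinates. Let $c_\beta(u)$ be a positive semidefinite quadratic form that is linear in $\beta$. For $\eta>0$ put
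$$f(u,\beta)=2u\cdot g(\beta)-c_\beta(u)-\eta|u|^2,\qquad \Phi_\eta(\beta)=\max_{u\in\mathcal U}f(u,\beta).$$
Both $f(u,\cdot)$ and $\Phi_\eta$ are convex and continuous. Given a sequence $\beta_1,\dots,\beta_T$, the *learner* starts at a fixed $u_1$ and chooses $u_t$ to maximize $\sum_{j<t}f(\cdot,\beta_j)$.

**Lemma 7.** (a) For every input sequence and every $t\le T$,
$$\sum_{j\le t}f(u_j,\beta_j)\ge t\,\Phi_\eta\Big(\frac1t\sum_{j\le t}\beta_j\Big)-O(\ln T).$$
(b) If two input sequences are at average distance $o(1)$, so are the learner's two sequences of choices.

*Proof.* Let $\varphi,\psi$ be averages of functions $f(\cdot,\beta)$, with maximizers $u,u'$. Strong concavity and the optimality conditions give
$$2\eta|u-u'|^2\le(\nabla\varphi(u')-\nabla\psi(u'))\cdot(u-u').$$
Hence $|u-u'|\le\sup|\nabla\varphi-\nabla\psi|/(2\eta)$. In particular $|u_{j+1}-u_j|=O(1/j)$.

Induction on $t$ gives $\sum_{j\le t}f(u_{j+1},\beta_j)\ge\max_u\sum_{j\le t}f(u,\beta_j)$. Replacing $u_{j+1}$ by $u_j$ costs $O(\ln T)$, and Jensen's inequality gives (a).

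For (b), fix $\epsilon>0$. By uniform continuity, the two averaged gradients differ by $o(1)$ for all $t\ge\epsilon T$. The earlier times contribute $O(\epsilon)$ to the average distance. ∎

Let $u_t^*$ be the learner's choices on the *true* block types, and define
$$\mathsf G=\frac1T\sum_tu_t^*\cdot g(\beta_t),\qquad \mathsf H=\frac1T\sum_tc_{\beta_t}(u_t^*).$$
These depend only on the state sequence. We will build protocols with negligible Err and Sec such that
$$N=k(\mathsf G+o(1))\ \text{ with overwhelming probability},\qquad \mathrm{Cov}\le\frac{k^2}{2n}(\mathbb E\mathsf H+o(1)).\tag{6}$$

**Lemma 8.** Suppose such protocols exist for each $\eta\in\{1,\frac12,\frac13,\dots\}$, with $|N|=O(n)$. Suppose $\Phi_\eta$ increases as $\eta\downarrow0$, with limit at least $\Psi(\beta)^2/2$ at each regular $\beta$. Then $\Psi$ is attained.

*Proof.* Let $\eta_n\downarrow0$ so slowly that all $o(1)$ terms remain $o(1)$, negligible terms remain negligible, and $(k^2/n)\max\mathsf H\to0$. Choose $\epsilon_n\to0$ larger than $1/k$ and than the error terms in (6). With $h_n=\mathbb E\mathsf H+\epsilon_n$, the sequence $\tau_n=k^2h_n/(2n)$ is admissible.

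Lemma 7(a) and Jensen's inequality give
$$2\,\mathbb E\mathsf G\ge h_n+\Phi_{\eta_n}(\mathbb E\bar\beta)-o(1).$$
If $\mathbb E\bar\beta\to\beta$, monotonicity and continuity give $\liminf\Phi_{\eta_n}(\mathbb E\bar\beta)\ge\Psi(\beta)^2/2$. So for $0<R<\Psi(\beta)$ and large $n$,
$$k(\mathbb E\mathsf G-o(1))\ge\frac k2\Big(h_n+\frac{R^2}2\Big)\ge Rk\sqrt{h_n/2}=R\sqrt{n\tau_n}.$$
By (6), this bounds $\mathbb EN$ from below. For an oblivious warden $\mathsf G$ is deterministic, so it also bounds $N$ with overwhelming probability. ∎

Finally, for a stochastic matrix $L$, let $\hat\beta(L)$ minimize $|P^\beta-L|$. Under (I), the affine map $\beta\mapsto P^\beta$ has a Lipschitz inverse. Hence $|\hat\beta(L)-\beta|=O(|L-P^\beta|)$.

## 5. Proof of Theorem 2

Bob must estimate the channel to choose the key length, and for this he needs secret pilots. In each block he therefore extracts a short string that selects pilots for all later blocks. He does not know whether Alice decoded it, and finds out by looking for those pilots.

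Under (H), row $0$ of $P^\beta$ is always $P_0$, so we omit it. For a stochastic matrix $L$, put $d_x(L)=D(L_x\|P_0)$, so that $d(P^\beta)=d(\beta)$. Let $L^\circ$ be the matrix whose rows all equal $P_0$.

Each block produces a report $L_t$. The intensity vector $u_t$ is chosen as follows.

* If $|\mathcal X|>2$, use the learner with $\mathcal U=[\eta,1/\eta]^{\mathcal X_*}$, $g=d$ and $c=\chi$. Each party runs it on the estimates $\hat\beta(L_j)$, $j<t$, from its own record of the reports. As $\eta\downarrow0$, $\Phi_\eta$ increases to $\sup_{u\ge0}(2u\cdot d-\chi_\beta(u))=C^2/2$.
* If $|\mathcal X|=2$, take $u_t=u_t^*=1$. Then $\mathsf G\ge d_1(\bar\beta)$ and $\mathsf H=\chi_{\bar\beta}(1)$. In this case (6) and convexity of $d_1$ give the theorem directly.

It remains to prove (6), with negligible Err and Sec.

### The protocol

Let $b=\lceil\nu\log_2(2/\min_yP_0(y))\rceil$. By rounding, partition $\{0,1\}^b$ into cells $I(y)$, $y\in\mathcal Y^\nu$, whose sizes are within a factor $2$ of $2^bP_0^{\otimes\nu}(y)$.

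Block $j$ leaves Bob with a $\Delta$-bit *pilot string*. Disjoint parts of it generate pilot patterns $\Pi_{j,t,x}$ for all later blocks $t$ and all $x\in\mathcal X_*$. Call $j$ *active* if Alice decoded in block $j$. Block $t$ runs as follows, with $Y$ and $Z$ denoting its output sequences.

1. **Transmission.** Alice draws i.i.d. symbols $A_i$, equal to $x\ne0$ with probability $\alpha u_{t,x}$ and to $0$ otherwise. She sends $A_i$, except that she sends $x$ on $\Pi_{j,t,x}$ for each active $j$. Conflicts are resolved in a fixed order.

2. **Report.** For each $j<t$, Bob forms the matrix whose row $x$ is the empirical law of $Y$ on $\Pi_{j,t,x}$, or $P_0$ if that pattern is empty. Let $\hat P$ be the matrix farthest from $L^\circ$, with $\hat P=L^\circ$ if $t=1$. He sets $L_t=\hat P$ if $u_t\cdot d(\hat P)\ge2\zeta$, and $L_t=L^\circ$ otherwise. There are $n^{O(1)}$ possible reports.

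3. **Lists.** Put
$$\ell(l)=\big\lfloor\kappa\,(u_t\cdot d(l)-\zeta)^+/\ln2\big\rfloor,\qquad \lambda(l)=\ell(l)+4\Delta,\qquad e(l)=\Delta.$$
Bob draws $V$ uniformly from $I(Y)$. Let $\sigma$ be the score relative to $P_0$ for the groups $\{i:A_i=x\}$, $x\ne0$. Alice's list $\mathcal V_l$ is the union of the cells $I(y)$ with $\sigma(y)\ge(\lambda(l)+\Delta)\ln2$. By (F3), $|\mathcal V_l|\le2^{b-\lambda(l)}$.

4. **Extraction.** They apply Lemma 6. Of the $\ell(L_t)+\Delta$ output bits, $\Delta$ form the new pilot string and the rest are appended to the key. If Alice declares failure, she records the report $L^\circ$ and appends nothing.

An *ideal block* differs only in step 4. The public message and the output are fresh uniform strings. Alice is handed the report and the output if $B_t=1\{V\in\mathcal V_{L_t}\}$ equals $1$, and declares failure otherwise.

### Agreement and key length in the ideal run

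Suppose all blocks are ideal. By (F2) and (F4), we may treat the pilot patterns as exactly i.i.d. and mutually independent.

The state $S_i$ is determined by the past, whereas $A_i$ and the pattern memberships of position $i$ are fresh. Given that $i$ belongs to a particular pattern or group, the chance of interference from another one is $O(\alpha)$. Apply (F1) to the events $\{i\in\Pi_{j,t,x},\,Y_i=y\}$ and $\{A_i=x,\,Y_i=y\}$. With overwhelming probability, in every block:

* Bob's $j$th matrix is $\approx P^{\beta_t}$ if $j$ is active, and $\approx L^\circ$ otherwise;
* $\sigma(Y)/\kappa\approx u_t\cdot d(\beta_t)$.

Work on this event. If some $j<t$ is active, then $\hat P\approx P^{\beta_t}$, because an inactive matrix can be the farthest only when $P^{\beta_t}\approx L^\circ$. If none is active, then $L_t=L^\circ$.

*The records always agree.* Suppose they agree before block $t$. If $L_t\ne L^\circ$, then $L_t\approx P^{\beta_t}$, so
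$$\sigma(Y)\ge\kappa(u_t\cdot d(L_t)-\zeta)+5\Delta.$$
Hence $B_t=1$. If $L_t=L^\circ$, both parties record $L^\circ$ and append no key bits, whatever $B_t$ is.

*In all but at most one block, $L_t=P^{\beta_t}+o(1)$.* The coordinates of $u_t$ are bounded away from zero. By Pinsker's inequality, $u_t\cdot d(L)<2\zeta$ therefore implies $L=L^\circ+o(1)$. This proves the claim when some earlier block is active, and also when $u_t\cdot d(\beta_t)<\zeta$. In the remaining case, no earlier block is active and $\sigma(Y)\ge5\Delta$. Then block $t$ becomes active, so this case occurs at most once.

By Lemma 7(b), the $u_t$ are at average distance $o(1)$ from the $u_t^*$; for binary inputs they are equal. Since $\kappa T\sim k$,
$$N=\ln2\sum_t\ell(L_t)=k(\mathsf G+o(1)).$$

### Secrecy and covertness in the ideal run

The padded key is uniform and independent of $(F^n,Z^n)$, so $\mathrm{Sec}=0$.

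Expand Cov by the chain rule. The public messages contribute zero. By convexity, the term for $Z_i$ can only increase if we also condition on $(L_j,B_j)$ for the earlier blocks. Under this conditioning, $X_i=x\ne0$ has probability
$$\alpha u_{t,x}+O(T\sqrt\kappa/\nu)=\alpha(u_{t,x}+o(1)).$$
By Taylor expansion, the conditional divergence is $\frac{\alpha^2}2(\chi_{S_i}(u_t)+o(1))$. Summing over $i$,
$$\mathrm{Cov}\le\frac{\alpha^2\nu}2\,\mathbb E\sum_t\big(\chi_{\beta_t}(u_t)+o(1)\big)\le\frac{k^2}{2n}(\mathbb E\mathsf H+o(1)).\tag{7}$$

### The real run is close to the ideal run

Compare the run whose first $t-1$ blocks are ideal with the run whose first $t$ blocks are ideal. Condition on the history before block $t$, including the pilot strings. With overwhelming probability the two records agree, so the parties use the same $u_t$.

Take $E=Z$ and $q(z)=\prod_iQ_0^{s_i}(z_i)$, where $s_i$ is the warden's response to the earlier observations. This $q$ is a probability law. Let $p_i$ be the conditional law of $X_i$. The likelihood ratio of $(Y,Z)$ with respect to $P_0^{\otimes\nu}\times q$ is
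$$\Theta=\prod_i\frac{W_{p_i}^{S_i}(Y_i,Z_i)}{P_0(Y_i)\,Q_0^{S_i}(Z_i)}.$$
By (H), the $i$th factor has conditional mean $1+\chi^2(W_{p_i}^{S_i}\|W_0^{S_i})$ given the past. This is $O(1)$ at the $o(\Delta)$ pilot positions and $1+O(\alpha^2)$ elsewhere. Since $\nu\alpha^2\to0$, we get $\mathbb E\Theta\le2^{o(\Delta)}$.

By Markov's inequality, $2\Theta\le2^\Delta$ with overwhelming probability. The cell sizes give $P_{VE}(V,E)\le2\Theta\,2^{-b}q(E)$. So (5) holds with negligible $\delta$.

Later blocks depend on block $t$ only through $Z$, the public message, the report, the output, and Alice's decoding result. By Lemma 6, the joint law of these changes negligibly when block $t$ is made ideal. Summing over the $T$ blocks, the real and ideal laws of $(K^A,K^B,\ell^A,\ell^B,F^n,Z^n)$ are at negligible distance.

By (F4), the real protocol has negligible Err and Sec and satisfies (6). It uses no seed and $O(Tb)=O(n)$ public bits. Lemma 8 completes the proof. ∎

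## 6. Proof of Theorem 3

Without (H), the warden may have order $n$ nats of information about Bob's outputs. Alice and Bob therefore restrict themselves to secretly chosen sparse positions, as in [15]. Naming these positions costs more key than they yield, so we hash the position seed together with Bob's outputs and recover most of it. A related reuse of position keys appears in [11].

Enumerate the pairs $(p,\Gamma)$ with rational entries and $p\ne\delta_0$. Let $\mathcal A$ index the first $1/\eta$ pairs $(p_a,\Gamma_a)$, and embed their output alphabets in $\{0,1\}^w$. Then $g_a:=g_{p_a,\Gamma_a}=g_a^A-g_a^W$, where
$$g_a^A=w\ln2-H(\tilde Y|X),\qquad g_a^W=w\ln2-H(\tilde Y|Z,S)+\sum_s\beta_sD(Q_{p_a}^s\|Q_0^s).$$
Both are nonnegative. The first is convex in $\beta$ and the second is linear.

Use the learner with this $g$, with $\mathcal U=[0,1/\eta]^{\mathcal A}$, and with $c_\beta(u)=\chi_\beta(\sum_au_ap_a)$. The functions $\Phi_\eta$ are nonnegative and increase as $\eta\downarrow0$. Using one coordinate at a time, and continuity in $(p,\Gamma)$, their limit is at least $(C^-)^2/2$.

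### The protocol

The parties keep a pool of secret bits, which initially is the seed. The final pool is the key. In block $t$, the learner chooses $u_t$ from the estimates $\hat\beta(L_j)$, $j<t$.

1. **Positions.** They remove $r_0+\Delta$ bits from the pool, where $r_0$ is a sufficiently large constant times $\kappa\ln n$. By (F2), the first $r_0$ bits, called $\xi$, generate i.i.d. labels $A_i$. A label equals $a\in\mathcal A$ with probability $\alpha u_{t,a}$ and is blank otherwise. The other $\Delta$ bits generate one pilot pattern for each $x\in\mathcal X$.

2. **Transmission.** Alice draws $X_i'\sim p_{A_i}$, with $X_i'=0$ at blank positions. She sends $X_i'$, except that she sends $x$ on the pattern for $x$, resolving conflicts in a fixed order.

3. **Report.** Bob's report $L_t$ is the empirical channel matrix on the pilots, with a fixed default row for an empty pattern. He draws $\tilde Y_i\sim\Gamma_{A_i}(\cdot|Y_i)$ at labelled positions, and draws $\tilde Y_i$ uniformly at blank ones. He sets $V=(\xi,\tilde Y)$, so $b=r_0+w\nu$.

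4. **Extraction.** Let $\sigma$ be the score relative to the uniform law for the groups $\{i:(A_i,X_i')=(a,x)\}$. Put
$$\lambda(l)=r_0+\big\lfloor\kappa\,(u_t\cdot g^A(\hat\beta(l))-\zeta)/\ln2\big\rfloor,\qquad e(l)=\big\lceil\kappa\,(u_t\cdot g^W(\hat\beta(l))+\zeta)/\ln2\big\rceil,$$
$$\mathcal V_l=\{\xi\}\times\{\tilde y:\ \sigma(\tilde y)\ge(\lambda(l)-r_0+\Delta)\ln2\}.$$
They apply Lemma 6 and add its output to the pool. If Alice declares failure, she stays idle from then on.

The list sizes satisfy Lemma 6 by (F3). Its numerical conditions hold because $\kappa=o(r_0)$ and $\kappa=o(\nu)$.

### A short seed suffices

Block $t$ changes the pool length by
$$\lambda(L_t)-e(L_t)-r_0-3\Delta=\frac{\kappa}{\ln2}\big(u_t\cdot g(\hat\beta(L_t))+o(1)\big).\tag{8}$$
Apply Lemma 7(a) to the estimates. Since $\Phi_\eta\ge0$, every partial sum of $u_t\cdot g(\hat\beta(L_t))$ is at least $-O(\ln T)$. Also $r_0+\Delta=o(k)$. Hence a uniform seed of $o(k)$ bits ensures that the pool never runs out.

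### Analysis

Define ideal blocks as in Section 5, and suppose the blocks before $t$ are ideal. Given its length, the pool is then uniform and independent of the earlier reports and of the warden's observations. By (F1) and (F2), with overwhelming probability,
$$\hat\beta(L_t)\approx\beta_t,\qquad \sigma(\tilde Y)/\kappa\approx u_t\cdot g^A(\beta_t).$$
Thus $B_t=1$, and the records agree by induction.

To check (5), condition on the history, the pilots, and all pool bits except $\xi$. Take $E=Z$ and $q$ as in Section 5. Since $\xi$ is uniform,
$$\frac{P_{VE}(V,E)}{2^{-b}q(E)}=\prod_i\frac{2^w\,P_i(\tilde Y_i,Z_i\mid A_i,S_i)}{Q_0^{S_i}(Z_i)},$$
where $P_i$ is the one-step law at position $i$. There are three kinds of factors.

* At a blank position without a pilot, the factor is exactly $1$.
* At each of the $O(\sqrt\kappa)$ pilot positions, it is $O(1)$.
* At any other position, with label $a$ and state $s$, its logarithm takes finitely many values and has mean $g_a^W(\delta_s)$.

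Apply (F1) and (F2) to the counts of $(A_i,S_i,\tilde Y_i,Z_i)$ at positions of the third kind. Since $g^W$ is linear, with overwhelming probability the logarithm of the product is at most
$$\kappa\big(u_t\cdot g^W(\beta_t)+O(n^{-c})\big)\le e(L_t)\ln2.$$
So (5) holds with a conditional failure probability whose average is negligible. Lemma 6, applied one block at a time, again shows that the real and ideal runs are at negligible distance.

In the ideal run, the padded final pool is uniform and independent of $(F^n,Z^n)$. Equation (8) and Lemma 7(b) give $N=k(\mathsf G+o(1))$.

For covertness, treat labels and pilots as exactly i.i.d., by (F2) and (F4). Condition as in the derivation of (7). Unless Alice has stopped, $X_i=x\ne0$ has probability $\alpha(\sum_au_{t,a}p_a(x)+o(1))$; if she has stopped, the divergence term is zero. Hence (7) holds with $c$ in place of $\chi$.

By (F4), the real protocol satisfies (6) with negligible Err and Sec. Apply Lemma 8, letting $\eta_n$ decrease slowly enough that the seed remains $o(k)$. Its proof shows that the key length is at least a constant times $k$ wherever $C^->0$. ∎

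## 7. Proofs of Corollary 4 and Proposition 5

**Corollary 4.** Take $\tilde Y=Y$ and $p=\mathrm{Bernoulli}(t)$. Then $\chi_\beta(p)=t^2\chi_\beta(1)$. We have the identities
$$I(X;Y)=t\,d_1(\beta)-D(P_p^\beta\|P_0^\beta),$$
$$\sum_s\beta_sD(W_p^s\|P_0^\beta\times Q_0^s)=I(Y;Z,S)+D(P_p^\beta\|P_0^\beta)+\sum_s\beta_sD(Q_p^s\|Q_0^s).$$
Together with $D\le\chi^2$ and Minkowski's inequality, they give
$$g_{p,\mathrm{id}}(\beta)=t\,d_1(\beta)-\sum_s\beta_sD(W_p^s\|P_0^\beta\times Q_0^s)\ge t\,d_1(\beta)-(\sqrt{\mu_0}+t\sqrt{\mu_1})^2.$$
If $0<\mu_0\le\mu_1$, take $t=\sqrt{\mu_0/\mu_1}$. Then $g_{p,\mathrm{id}}/t\ge d_1-4\sqrt{\mu_0\mu_1}$, as required. If $\mu_0=0$, let $t\to0$. If $\mu_0>\mu_1$, the claimed bound is negative, because $d_1\le\mu_1$ by data processing. ∎

**Proposition 5.** Let
$$Y=X\oplus S\oplus N_1,\qquad Z=\max(X,N_2),$$
where $N_1\sim\mathrm{Bernoulli}(1/10)$ and $N_2\sim\mathrm{Bernoulli}(1/16)$ are independent. Each $W_0^s$ is a product, $P_1^0\ne P_1^1$, and every $\beta$ is regular. Write $\theta=\beta(1)$. If $\theta\ne1/2$, then $P_1^\beta\ne P_0^\beta$, so $C(\beta)>0$.

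For $\theta\in[1/5,4/5]$, choose $w_0,w_1\in[1/16,1]$ with $w_1/w_0=((1-\theta)/\theta)^2$. Define a binary $J$ as follows. If $Z=1$, set $J=1$. If $Z=0$, set $J=1$ with probability $(16w_S-1)/15$. Then $\Pr[J=1\mid X=0,S=s]=w_s$.

Given $X=0$ and $J=1$, the odds of $S=1$ are $\theta w_1/((1-\theta)w_0)=(1-\theta)/\theta$. So $X\oplus S\sim\mathrm{Bernoulli}(1-\theta)$. Given $X=1$, we always have $J=1$, and $X\oplus S$ has that same law. Hence $d_1^J=0$, and Theorem 1 excludes every positive throughput. ∎

## References

1. M. Tahmasbi and M. R. Bloch, Covert secret key generation with an active warden, *IEEE Trans. Inf. Forensics Security*, 2020; arXiv:1901.02044.
2. M. Tahmasbi and M. R. Bloch, Framework for covert and secret key expansion over classical-quantum channels, *Phys. Rev. A* 99, 052329, 2019.
3. Y. Zhang, L. Zhou and Q. Zhang, Capacity region for covert secret key generation over multiple access channels, arXiv:2504.05828.
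4. M. R. Bloch, Covert communication over noisy channels: a resolvability perspective, *IEEE Trans. Inf. Theory* 62, 2016.
5. L. Wang, G. W. Wornell and L. Zheng, Fundamental limits of communication with low probability of detection, *IEEE Trans. Inf. Theory* 62, 2016.
6. H. Tyagi and S. Watanabe, Converses for secret key agreement and secure computing, arXiv:1404.5715.
7. M. Hayashi, H. Tyagi and S. Watanabe, Strong converse for a degraded wiretap channel via active hypothesis testing, arXiv:1410.0443.
8. U. Maurer and S. Wolf, Unconditionally secure key agreement and the intrinsic conditional information, *IEEE Trans. Inf. Theory* 45, 1999.
9. Y. Lomnitz and M. Feder, Universal communication over arbitrarily varying channels, arXiv:1102.0710.
10. N. Cesa-Bianchi and G. Lugosi, *Prediction, Learning, and Games*, Cambridge University Press, 2006.
11. J. M. Arrazola and R. Amiri, Secret key expansion from covert communication, arXiv:1708.09103.
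12. D. A. Freedman, On tail probabilities for martingales, *Ann. Probab.* 3, 1975.
13. J. Håstad, R. Impagliazzo, L. A. Levin and M. Luby, A pseudorandom generator from any one-way function, *SIAM J. Comput.* 28, 1999.
14. I. Csiszár and J. Körner, *Information Theory: Coding Theorems for Discrete Memoryless Systems*, 2nd ed., Cambridge University Press, 2011.
15. B. A. Bash, D. Goeckel and D. Towsley, Limits of reliable communication with low probability of detection on AWGN channels, *IEEE J. Sel. Areas Commun.* 31, 2013.
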